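\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\EE{\mathbb E}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\ve{\varepsilon}
\newcommand\ket[1]{|#1\rangle}
\newcommand\sr{\mathrm{sr}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Quantum Fourier transforms for finite classical groups of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct quantum circuits for the Fourier transform over the finite linear,
unitary, symplectic and orthogonal groups of fixed rank, and over the
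corresponding simple groups. The circuits have size polynomial in $\log q$ and
$1/\ve$, and error at most $\ve$ on every basis state $\ket g$. The
construction is based on Gelfand--Graev representations and is valid in every
characteristic.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a finite group. A Fourier transform of $G$ is a unitary map
\[
\cF:\ \ket g\longmapsto\sum_{\pi}\sum_{1\le i,j\le d_\pi}
 (d_\pi/|G|)^{1/2}\,\pi(g)_{ij}\,\ket{\pi,i,j},
\]
formed with some choice of labels for the irreducible representations $\pi$ and
of orthonormal bases for their spaces. One asks for a quantum circuit of size
$(\log|G|)^{O(1)}$ which computes such a map. Circuits of this kind were given
for abelian groups by Kitaev [K] and for symmetric groups by Beals [B]. For a
group of Lie type of rank $r$ over $\F_q$, the method of Moore, Rockmore and
Russell [MRR] needs $q^{O(r)}$ gates, and Childs and van Dam [CD] list the
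classical groups among the important open cases. Recently Bruinsma, Posta,
Stokvis, Grinko and Ozols [BPS] solved the problem for $GL_2(q)$, with size
polynomial in $\log q$ and $\log(1/\ve)$ and error $\ve$ in operator norm. We
know of no earlier bound better than a power of $q$ for the unitary, symplectic
or orthogonal groups of higher rank, even for average-case error.

In this paper we settle the average-case problem for all classical groups of
fixed rank. Let $G$ be $GL_n(q)$, $GU_n(q)$, $Sp_n(q)$ or $SO_n^{(\pm)}(q)$, or a
simple classical group of dimension $n$. We show that there are a Fourier
transform $\cF$ and a circuit $\cC$ of size $(\ve^{-1}\log q)^{O_n(1)}$ such that
\[
\|\cC\ket g-\cF\ket g\|\le\ve\qquad\text{for every }g\in G
\]
(Theorems 5.1 and 6.2). In particular the normalized Hilbert--Schmidt error is
at most $\ve$; this is the kind of accuracy studied for cyclic groups in [LW] and
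[KBB]. The bases of the representations are chosen at random. In mean square
over that choice, the circuit is accurate on every input lying in an explicit
subspace of $\C[G]$ of relative dimension $1-O(1/q)$. We do not obtain a bound
in operator norm, nor a bound polynomial in $n$. These stronger forms of the
problem remain open here.

The proof has three steps. First we show that a positive proportion of each
generic representation can be reached from its Whittaker vector by a circuit
that does not depend on the representation. For $GL_n$ this rests on the
classical theory of the mirabolic subgroup [Ge], [BZ]. For the other groups we
argue by induction on $n$, using subgroups that come from the Rankin--Selberg
integrals of [GPR]. Second, averaging over $G$ shows that an efficient map
between spaces of Whittaker vectors extends to an efficient map between modules.
This allows us to compare Bessel functions with Deligne--Lusztig characters, and
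so to find the labels. Third, a random sum of translates of the circuit of the
first step gives a square matrix with few small singular values. Its polar part
supplies an orthonormal basis, and is computed by the singular value
transformation of [GSLW].

\bigskip\noindent
\textbf{Some notations.}
The group algebra $\C[\Gamma]$ has $\Gamma$ as an orthonormal basis, and
$f\mapsto f^*$ is its antilinear involution with $g^*=g^{-1}$. All modules are
unitary. For a linear character $\chi$ of a subgroup $N$, we write $X^{N,\chi}$
for the $\chi$-eigenspace of a module $X$. The space of an irreducible
representation $\pi$ is $V_\pi$, and its central idempotent is $1_\pi$. The
integer $n$ is fixed. The constants implied by $O(\cdot)$, $\gg$ and the word
``bounded'' depend only on $n$.

\bigskip\noindent
\textbf{Contents}

1. Feasible operators

2. Characters in general position

3. Whittaker charts

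4. Construction of charts

5. Fourier transforms

6. Simple classical groups

\section{Feasible operators}

\para{1.1.}
Except in the statements of Theorems 5.1 and 6.2, we assume that $q$ exceeds a
suitable constant. Circuits consist of one- and two-qubit gates. They may depend
on $q$ through fixed data, such as generators of tori.

A function on strings of length $O(\log q)$ is called \emph{computable} if a
circuit of size $(\log q)^{O(1)}$ evaluates it with error probability at most
$q^{-2}$. This covers linear algebra, factorization of polynomials and discrete
logarithms [S]. A randomized polynomial time algorithm that finds one of several
solutions also gives a computable function. Indeed there are only $q^{O(1)}$
inputs, so after repetition a single seed works for all of them. A
\emph{register} is a space $\C^S$, where $S$ is a set of such strings with
computable membership.

The \emph{block} of a circuit is the operator obtained by preparing its ancillas
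in the state $\ket0$ and finally projecting them on $\ket0$. An operator $a$
between registers is \emph{feasible} if
\[
\|a-\alpha a'\|=O(q^{-1/2})
\]
for a bounded $\alpha>0$ and the block $a'$ of a circuit of size
$(\log q)^{O(1)}$. An operator on a subspace is feasible if its extension by zero
is feasible. Feasible operators have bounded norm. By the usual rules for blocks
[GSLW], they are closed under adjoints, complex conjugates, products, tensor
products and linear combinations with bounded coefficients. Before Section 5
these operations will be used only a bounded number of times.

\para{1.2.}
The following operators are feasible.

(a) Multiplication by a computable phase, and projection on a computable subset.

(b) The map $\ket s\mapsto\ket{f(s)}$, if $f$ is computable and its fibres are
of bounded size and can be listed by a computable function. One computes $f(s)$,
replaces $s$ by its position in the fibre, and projects the position on a uniform
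superposition.

(c) The preparation of the uniform superposition on a set with a computable
numbering, or on a computable subset of density $\gg1$ in such a set. By the
Bruhat normal form, this applies to the classical groups, to their flag varieties
and to the subgroups used below.

(d) The Fourier transforms of tori and of vector groups over $\F_q$ ([K], [S]).

\para{1.3.}
Let $\Gamma$ be one of the groups in (c). A \emph{feasible $\Gamma$-module} is a
subspace $X$ of a register, with an action of $\Gamma$ such that
$\ket g\otimes x\mapsto\ket g\otimes gx$ is feasible. The regular module is an
example. Letting $g$ run over a uniform superposition, we see that the projector
on $X^{N,\chi}$ is feasible for $N$ as in (c) and $\chi$ computable. In the same
way, if $a$ is a feasible map between feasible modules, then so is
\begin{equation}
a^\natural=|\Gamma|^{-1}\sum_{g\in\Gamma}g\,a\,g^{-1}. \tag{1.3.1}
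\end{equation}
As in generalized phase estimation [H], we have a feasible isometry
\[
X\to\C[\Gamma]\otimes X,\qquad
x\mapsto|\Gamma|^{-1/2}\sum_g\ket g\otimes g^{-1}x .
\]
It is equivariant for the left action of $\Gamma$ on the first factor alone.
This gives the following principle.

\medskip\noindent
(1.3.2) If an operator given by a matrix with entries in $\C[\Gamma]$ is feasible
on the regular module, then it is feasible on every feasible module.

\medskip
The next lemma is a form of the little group method (cf. [MRR], [BPS]).

\begin{stm}{Lemma 1.4}
Let $X$ be a feasible $\Gamma$-module, and $\xi$ a character of a vector subgroup
$A\subset\Gamma$. Let $S$ be a computable set of elements normalizing $A$, such
that $s\mapsto{}^s\xi$ is injective and computable, with computable inverse. Then
$\ket s\otimes x\mapsto sx$ is a feasible isometry $\C^S\otimes X^{A,\xi}\to X$.
\end{stm}

\begin{proof}
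The spaces $sX^{A,\xi}=X^{A,{}^s\xi}$ are mutually orthogonal, so the map is an
isometry. Pass from $\ket s\otimes x$ to $\ket s\otimes sx$, and replace $s$ by
$\chi={}^s\xi$. A Fourier transform on $A$ gives
$|A|^{-1/2}\sum_a\chi(a)\ket a\otimes sx$. Now act by $a^{-1}$ on the second
factor. The first factor becomes the uniform superposition on $A$, and can be
removed.
\end{proof}

\section{Characters in general position}

\para{2.1.}
Let $G$ be one of $GL_n(q)$, $GU_n(q)$, $Sp_n(q)$, $SO_n^{(\pm)}(q)$, and put
$\cA=\C[G]$. Here $SO$ means the rational points of the connected algebraic
group, also when $q$ is even. The natural module $V$ is a vector space over $E$,
where $E=\F_{q^2}$ for $GU_n(q)$ and $E=\F_q$ otherwise. For even $q$ we identify
$Sp_{2m}(q)$ with $SO_{2m+1}(q)$. We then use the first description in Lemma 2.3
and the second in Section 4.

Fix a Borel subgroup $B=T_0U$ and a non-degenerate character $\psi$ of $U$, and put
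\[
e=|U|^{-1}\sum_{u\in U}\psi(u)^{-1}u .
\]
The Gelfand--Graev module $\cA e$ is multiplicity free [DM, Chapter 14], so
$\dim eV_\pi\le1$. We call $\pi$ \emph{generic} if $eV_\pi\ne0$.

\para{2.2.}
Let $T$ run over the groups of rational points of representatives of the
$G$-classes of rational maximal tori, with $T_0$ among them. Let $W(T)$ be the
rational Weyl group. A character $\theta$ of $T$ is in general position if its
stabilizer in $W(T)$ is trivial. We use the following facts from [DL].

For $\theta$ in general position, $\pi_{T,\theta}=\epsilon_G\epsilon_TR_T^G(\theta)$
is irreducible, where $\epsilon_G$, $\epsilon_T$ are the usual signs. Its degree is
\begin{equation}
d_T=|G|/(|U||T|)=|U|\,(1+O(1/q)). \tag{2.2.1}
\end{equation}
Two such representations are isomorphic only if they have the same $T$ and
$W(T)$-conjugate $\theta$. They are all generic, since the inner product of
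$R_T^G(\theta)$ with the character of $\cA e$ is $\epsilon_G\epsilon_T$. (This is
[DL, \S10] when the centre is connected. The general case follows by Frobenius
reciprocity from an embedding in a group with connected centre.)

Let $\Pi$ be the set of these representations. We label a member of $\Pi$ by
$(T,\theta)$, where $\theta$ is lexicographically least in its orbit. Thus
$\C^\Pi$ is a register. For $1\ne w\in W(T)$, the group
$\{t^{-1}w(t)\mid t\in T\}$ has order $\gg q$. So all but a proportion $O(1/q)$ of
the $\theta$ are in general position. Since $\sum_T|W(T)|^{-1}=1$, we obtain
\begin{equation}
\sum_{\pi\in\Pi}d_\pi^2=|G|\,(1-O(1/q)). \tag{2.2.2}
\end{equation}

Let $G_\sr$ be the set of elements with distinct eigenvalues on $V$, and put
$T_\sr=T\cap G_\sr$. Then $|T\setminus T_\sr|=O(|T|/q)$. An element $t\in T_\sr$ has
centralizer $T$, and its class meets $T$ in a free $W(T)$-orbit. We have
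$R_T^G(\theta)(t)=\sum_{w\in W(T)}\theta(w(t))$, and $R_T^G(\theta)$ vanishes on the
elements of $G_\sr$ that are not conjugate into $T$.

The following lemma is a special case of known algorithms (see [F]).

\begin{stm}{Lemma 2.3}
Given $g\in G_\sr$, one can compute the list of all $t\in T$ conjugate to $g$, and
for each of them an element $x\in G$ with $xtx^{-1}=g$.
\end{stm}

\begin{proof}
The torus is diagonalized by a fixed matrix over an extension of bounded degree.
By permuting the eigenvalues of $g$, we list all $t\in T$ with the same
characteristic polynomial as $g$. For each of them, linear algebra gives
$y\in GL(V)$ with $yty^{-1}=g$. This suffices for $GL_n(q)$.

In the other cases let $a\mapsto a^\dagger$ be the adjoint for the bilinear or
hermitian form. Then $y^\dagger y$ commutes with $t$, so it lies in $E[t]$, which
is a product of finite fields. The isometries conjugating $t$ to $g$ are the
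elements $x=ya$ with $a\in E[t]$ and $a^\dagger a=(y^\dagger y)^{-1}$. This equation
is solved factor by factor. It is trivial on a pair of factors exchanged by
$\dagger$. On a stable factor it is a norm equation in a quadratic extension, or
the extraction of a square root. These problems have randomized polynomial time
solutions.

If $G$ is orthogonal and $q$ is even, then $x$ also preserves the quadratic form.
Indeed the form and its transform by $x$ differ by the square of a $t$-invariant
linear form, and $1$ is not an eigenvalue of $t$. Finally, the centralizer of $t$ in
the full isometry group lies in $\pm T$. So it only remains to test whether $x$ or
$-x$ belongs to $G$.
\end{proof}

\para{2.4.}
For an irreducible $\pi$ with character $\chi_\pi$, put
$z_\pi=|G|^{-1/2}\sum_g\overline{\chi_\pi(g)}\,g$. This is the unit vector that is a
positive multiple of $1_\pi$. Let $z_\pi^\sr$ be its projection on $\C^{G_\sr}$.

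\begin{stm}{Proposition 2.5}
The operator $C:\cA\to\C^\Pi$ defined by $C^*\ket\rho=z_\rho^\sr$ is feasible. Write
$Cz_\pi=\sum_{\rho\in\Pi}a_{\rho\pi}\ket\rho$. Then
\[
a_{\rho\rho}=1+O(1/q),\qquad a_{\rho\pi}=O(q^{-1/2})\quad(\pi\ne\rho),\qquad
\sum_{\rho}|a_{\rho\pi}|^2=O(1).
\]
\end{stm}

\begin{proof}
Let $\ket{[t]}$ be the uniform superposition on the class of $t$. For
$\rho=\pi_{T,\theta}$, the character values in 2.2 give
\begin{equation}
z_\rho^\sr=\epsilon_G\epsilon_T|T|^{-1/2}\sum_{t\in T_\sr}\overline{\theta(t)}\,\ket{[t]}.
\tag{2.5.1}
\end{equation}
By 1.2 (d), it suffices to show that $\ket t\mapsto\ket{[t]}$ is feasible on
$\C^{T_\sr}$. Prepare $\ket t\otimes|G|^{-1/2}\sum_x\ket x\ket{xtx^{-1}}$. From $t$ and
$g=xtx^{-1}$, compute an element $x_0$ with $x_0tx_0^{-1}=g$, and replace $x$ by
$x_0^{-1}x$. That register now holds the uniform superposition on $T$, and we remove
it. This leaves $\ket t\ket{[t]}$. By Lemma 2.3 and 1.2 (b), the map
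$\ket t\ket g\mapsto\ket g$ on conjugate pairs is feasible. Hence $C$ is feasible,
and this also gives the last estimate.

By (2.5.1),
\[
\|z_\rho^\sr\|^2=|T|^{-1}\sum_{t\in T_\sr}\sum_{w\in W(T)}\theta(t)\overline{\theta(w(t))}
=1+O(1/q),
\]
since the corresponding expression with $t$ running over $T$ equals $1$. Thus
$\|z_\rho-z_\rho^\sr\|=O(q^{-1/2})$. The first two estimates follow, because the
$z_\pi$ are orthonormal.
\end{proof}

\section{Whittaker charts}

\para{3.1.}
A \emph{chart} for $G$ consists of a register $K=\C^\cK$ and a feasible isometry
\[
\iota:K\otimes e\cA\to\cA
\]
that commutes with right translations. Here $\cK$ is required to be a subset of an
interval of $O(|U|)$ integers, with $|\cK|\gg|U|$. We shall prove in Section 4 that
charts exist. In this section we assume that $G$ has one.

We have $\iota(\ket k\otimes x)=a_kx$, with elements $a_k\in\cA e$ such that
$a_k^*a_l=\delta_{kl}e$. By (1.3.2), the same formula defines a feasible isometry
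$\iota_X:K\otimes eX\to X$ for every feasible module $X$. For generic $\pi$, choose
a unit vector $w_\pi\in eV_\pi$. We get an isometry
\[
\iota_\pi:K\to V_\pi,\qquad\ket k\mapsto a_kw_\pi .
\]
Put $c=|\cK|/|U|$ and $c_\pi=|\cK|/d_\pi$. Then $c\gg1$ and $c_\pi\le1$. By (2.2.1),
$c_\pi=c(1+O(1/q))$ for $\pi\in\Pi$.

\begin{stm}{Lemma 3.2}
Let $X$, $Y$ be feasible $G$-modules with isotypic components $X_\pi$, $Y_\pi$, and
let $\varphi:eY\to eX$ be feasible. For generic $\pi$, let $\tilde\varphi_\pi:Y_\pi\to
X_\pi$ be the unique $G$-map which extends the block $eY_\pi\to eX_\pi$ of $\varphi$.
Then $\bigoplus_{\pi\ \mathrm{generic}}c_\pi\tilde\varphi_\pi:Y\to X$ is feasible.
\end{stm}

\begin{proof}
Write $X_\pi=V_\pi\otimes X'_\pi$ and $Y_\pi=V_\pi\otimes Y'_\pi$. Then $\varphi$ has
blocks $\varphi_{\rho\pi}:Y'_\pi\to X'_\rho$ for generic $\rho$, $\pi$. The feasible
operator $a=\iota_X(1\otimes\varphi)\iota_Y^*$ has blocks
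$\iota_\rho\iota_\pi^*\otimes\varphi_{\rho\pi}$. By Schur's lemma, the average
(1.3.1) kills the blocks with $\rho\ne\pi$, and replaces $\iota_\pi\iota_\pi^*$ by the
scalar $c_\pi$. So $a^\natural$ is the required operator.
\end{proof}

\para{3.3.}
We shall apply the lemma to $G$-bimodules $X$, that is, to the group $G\times G$.
The map $\ket{k,l}\otimes x\mapsto a_kxa_l^*$ is a feasible isometry
$K\otimes K\otimes eXe\to X$; the right-hand action is obtained from the left-hand
one by applying $f\mapsto f^*$. Lemma 3.2 then holds with the same proof, with
$eXe$ in place of $eX$. The constant for the bimodule $\End V_\pi$ is $c_\pi^2$.

We identify $\cA$ isometrically with $\bigoplus_\pi\End V_\pi$, endowed with the
Hilbert--Schmidt norm, by
\begin{equation}
f\longmapsto\bigl((d_\pi/|G|)^{1/2}\pi(f)\bigr)_\pi. \tag{3.3.1}
\end{equation}
Then $z_\pi$ corresponds to $d_\pi^{-1/2}\,\mathrm{id}$. For generic $\pi$, let
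$J_\pi\in\cA$ correspond to $w_\pi w_\pi^*$. These normalized Bessel functions form
an orthonormal basis of $e\cA e$.

\begin{stm}{Proposition 3.4}
The following operators are feasible.

\textup{(i)} $\cM:\cA\to\C^\Pi\otimes\cA$, given by
$f\mapsto\sum_{\pi\in\Pi}\ket\pi\otimes1_\pi f$.

\textup{(ii)} $\Lambda:e\cA e\to\C^\Pi$, given by $J_\pi\mapsto\ket\pi$ for $\pi\in\Pi$
and $J_\pi\mapsto0$ for $\pi\notin\Pi$.

\textup{(iii)} $R:\C^\Pi\otimes\End K\to\cA$, given by
$\ket\pi\otimes x\mapsto\iota_\pi x\iota_\pi^*\in\End V_\pi$.
\end{stm}

\begin{proof}
Send $x\in e\cA e$ to $|\cK|^{-1/2}\sum_ka_kxa_k^*$, and then average over conjugation
by $G$. This is a feasible operator $\Delta$. Its first step takes $J_\pi$ to
$|\cK|^{-1/2}\iota_\pi\iota_\pi^*$, so $\Delta J_\pi=c_\pi^{1/2}z_\pi$. Hence
$\Lambda_1=c^{-1/2}C\Delta$ is feasible, and
\[
\Lambda_1J_\pi=(c_\pi/c)^{1/2}\sum_{\rho\in\Pi}a_{\rho\pi}\ket\rho .
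\]
Let $\delta$ be the copying map $\ket\rho\mapsto\ket\rho\ket\rho$, and put
$\varphi=(1\otimes\Lambda_1^*)\delta\Lambda_1:e\cA e\to\C^\Pi\otimes e\cA e$. Its
diagonal block at $\pi$ is
\[
J_\pi\longmapsto(c_\pi/c)\sum_\rho|a_{\rho\pi}|^2\ket\rho\otimes J_\pi .
\]
Apply Lemma 3.2 to the bimodules $\cA$ and $\C^\Pi\otimes\cA$, and divide by $c^2$. We
obtain the feasible operator
\[
f\longmapsto\sum_{\pi\ \mathrm{generic}}v_\pi\otimes1_\pi f,\qquad
v_\pi=(c_\pi/c)^3\sum_\rho|a_{\rho\pi}|^2\ket\rho .
\]
By Proposition 2.5, $\sum_{\rho\ne\pi}|a_{\rho\pi}|^4=O(1/q)$. So $v_\pi$ is within
$O(q^{-1/2})$ of $\ket\pi$ if $\pi\in\Pi$, and of $0$ otherwise. The vectors $1_\pi f$
are mutually orthogonal. Therefore this operator is within $O(q^{-1/2})$ of $\cM$ in
operator norm, which proves (i).

The operator $\delta^*(1\otimes\Lambda_1)\cM$ takes $J_\pi$ to $(1+O(1/q))\ket\pi$ if
$\pi\in\Pi$, and to $0$ otherwise. This proves (ii). Finally $R$ takes
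$\ket\pi\ket{k,l}$ to $a_k(\Lambda^*\ket\pi)a_l^*$, which proves (iii).
\end{proof}

\para{3.5.}
Let $\Theta$ be the set of $\theta$ such that $(T_0,\theta)$ is a label in $\Pi$. For
$\theta\in\Theta$, put $e_\theta=|B|^{-1}\sum_{b\in B}\theta(b)^{-1}b$. Then
$\cA e_\theta$ is the irreducible principal series module $\pi_{T_0,\theta}$. We
identify $G/B$ with a computable set of coset representatives. The next
proposition drives the induction in Section 4.

\begin{stm}{Proposition 3.6}
For every feasible $G$-module $X$, the operator
\[
\cE:\C^{\Theta\times G/B}\otimes X\to X,\qquad\ket{\theta,y}\otimes v\mapsto ye_\theta v
\]
is feasible. It is an isometry on
$\bigoplus_\theta\ket\theta\otimes\C^{G/B}\otimes e_\theta X$.
\end{stm}

\begin{proof}
By 1.3 we may assume that $X=\cA$. Regard $\cA\otimes\cA$ as a bimodule, with the left
action on the first factor and the right action on the second. Consider
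\[
Y=\bigoplus_{\theta\in\Theta}\cA e_\theta\otimes e_\theta\cA\subset\cA\otimes\cA,
\qquad\mu:Y\to\cA,\quad x\otimes x'\mapsto|B|^{-1/2}xx' .
\]
The summands of $Y$ are irreducible and pairwise non-isomorphic, and $\mu$ is a
bimodule map. It preserves the norm of $e_\theta\otimes e_\theta$, so it is an isometry.

Let $w_0$ represent the longest element of the Weyl group, and let $j_\theta$ be the
unit vector that is a positive multiple of $ew_0e_\theta$. The map $U\times B\to G$,
$(u,b)\mapsto uw_0b$, is injective. So by 1.2 the operator
$\sigma:\ket\theta\mapsto j_\theta\otimes j_\theta^*$ is a feasible isometry, and its
image is $eYe$. The element $\mu(j_\theta\otimes j_\theta^*)$ is a positive element of
$e\cA e$ of norm one, lying in the block of $\pi=\pi_{T_0,\theta}$. Hence it equals
$J_\pi$.

It follows that the feasible operator $\Lambda^*\sigma^*$ agrees with $\mu$ on $eYe$,
and vanishes on the orthogonal complement of $eYe$. Apply Lemma 3.2 to it. The
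constant $c_\pi^2$ is $\gg1$ and does not depend on $\theta$, so $\mu$ is feasible.

Finally, $\ket{\theta,y}\mapsto|B|^{1/2}ye_\theta$ is a feasible isometry onto
$\bigoplus_\theta\cA e_\theta$, by 1.2. Its composition with $\mu$, extended by zero,
is $\cE$.
\end{proof}

\section{Construction of charts}

\para{4.1.}
Let $P_{m+1}=GL_m(E)\ltimes E^m$ be the group of matrices in $GL_{m+1}(E)$ with last
row $(0,\dots,0,1)$. Let $B_m$ and $U_m$ be the upper triangular and unitriangular
subgroups of $GL_m(E)$, and let $w_m\in GL_m(E)$ be the antidiagonal permutation
matrix. Fix a non-trivial additive character $\psi_E$ of $E$, and put
$\psi_m(u)=\psi_E(\sum_iu_{i,i+1})$ for $u\in U_m$.

\begin{stm}{Lemma 4.2}
For a feasible $P_{m+1}$-module $X$, the map $\ket b\otimes v\mapsto bw_mv$ is a
feasible isometry $\C^{B_m}\otimes X^{U_{m+1},\psi_{m+1}}\to X$.
\end{stm}

\begin{proof}
After multiplying by $w_m^{-1}$, it suffices to treat $\ket b\otimes v\mapsto bv$ with
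$b$ lower triangular. We use induction on $m$. Let $A=E^m\subset P_{m+1}$ and
$\xi(a)=\psi_E(a_m)$. The subgroup $P_m\subset GL_m(E)$ fixes $\xi$. So $X^{A,\xi}$ is a
feasible $P_m$-module, and its $(U_m,\psi_m)$-eigenspace is $X^{U_{m+1},\psi_{m+1}}$.

We can write uniquely $b=rb'$, where $b'\in GL_{m-1}(E)$ is lower triangular and $r$
differs from the identity only in its last row. By induction,
$\ket{b'}\otimes v\mapsto b'v$ is a feasible isometry into $X^{A,\xi}$. The character
${}^r\xi$ determines the last row of $r^{-1}$, hence $r$. Lemma 1.4 completes the proof.
\end{proof}

\para{4.3.}
Assume that $G$ is not a general linear group. Write $V=I\oplus V_0\oplus I'$, where
$I$, $I'$ are totally singular subspaces of dimension $m$ in duality, and
$V_0=(I\oplus I')^\perp$. We identify $GL(I)\subset G$ with $GL_m(E)$. There are three
cases, and in each we shall use a smaller classical group $H\supset GL(I)$.
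\[
\begin{array}{llll}
\text{(A)}&G=SO_{2m+1},\ GU_{2m+1},&\dim V_0=1,&H=SO_{2m}^+,\ GU_{2m};\\
\text{(B)}&G=SO_{2m+2}^\pm,&\dim V_0=2,&H=SO_{2m+1};\\
\text{(C)}&G=Sp_{2m+2}\ (q\text{ odd}),\ GU_{2m+2},&\dim V_0=2,&H=Sp_{2m},\ GU_{2m}.
\end{array}
\]
Let $N_H$ be the unipotent radical of the stabilizer of $I$ in $H$. Then $B_H=B_mN_H$
is a Borel subgroup of $H$. Its torus is the diagonal torus of $GL_m(E)$, and its
unipotent radical is $U_H=U_mN_H$.

In cases (A) and (B), choose a linear form $z$ on $V$ whose kernel is a non-singular
hyperplane containing $I\oplus I'$. Then $H$ is given by the identity component of the
stabilizer of $z$. Let $N$ be the unipotent radical of the stabilizer of $I$ in $G$.
The map $x\mapsto z\circ x^{-1}-z$ is a $GL(I)$-equivariant homomorphism from $N$ onto
$(V/I^\perp)^*\simeq I$, with kernel $N_H$. Hence
\[
(GL(I)\ltimes N)/N_H\simeq P_{m+1}.
\]
Put $N_0=N_H$, $\psi_0=1$ and $U=U_mN$. Let $\psi$ be the pull-back of $\psi_{m+1}$ to
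$U$. It is non-degenerate, because $z$ is non-zero on $V_0$, and in case (B) on every
singular line of $V_0$. We have $|U|=|U_H||E|^m$.

In case (C), $H$ is the isometry group of $I\oplus I'$. Choose a non-zero singular
vector $v_0\in V_0$, and take it as the last basis vector of $I\oplus Ev_0$. Let $N_0$
be the unipotent radical of the stabilizer of $I\oplus Ev_0$. It is isomorphic to the
additive group of symmetric, respectively hermitian, matrices of size $m+1$. Let
$\psi_0$ be a non-trivial additive character of the last diagonal entry. It is fixed by
$P_{m+1}\subset GL(I\oplus Ev_0)$. Put $U=U_{m+1}N_0$ and $\psi=\psi_{m+1}\psi_0$. Again
$\psi$ is non-degenerate, and we have $|U|=q|U_H||E|^{2m}$.

Let $G$ act on $\cA$ on the left. In all three cases the following holds.

\medskip\noindent
(4.3.1) The space $\cA_0=\cA^{N_0,\psi_0}$ is a feasible $P_{m+1}$-module, and its
$(U_{m+1},\psi_{m+1})$-eigenspace is $e\cA$. The group $N_H$ acts trivially on $\cA_0$.

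\para{4.4.}
We now define a feasible $H$-module $M$ with $\cA_0\subset M\subset\cA$, and a character
$\nu$ of $B_H$ trivial on $U_H$. Writing $h_M$ for the action of $h\in H$ on $M$, they
will satisfy
\begin{equation}
b_Mv=\nu(b)^{-1}bv\qquad(b\in B_H,\ v\in M). \tag{4.4.1}
\end{equation}
In cases (A) and (B) we take $M=\cA$, with its natural action, and $\nu=1$.

Consider case (C). We have $N_0=N_H\times L\times Z$, where $Z$ corresponds to the last
diagonal entry, and $L$ to the other entries of the last row and column. Let
$L'\simeq E^m$ be the group of matrices in $GL(I\oplus Ev_0)$ that differ from the
identity only in the first $m$ entries of the last row. Then $Q=L'LZ$ is the unipotent
radical of the stabilizer of $Ev_0$. It is a Heisenberg group with centre $Z$ and is
normalized by $H$. The group $L'$ permutes simply transitively the characters of $LZ$
that extend $\psi_0|_Z$.

Put $M=\cA^{LZ,\psi_0}$. By Lemma 1.4, we have a feasible unitary map
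\begin{equation}
\beta:\C^{L'}\otimes M\to\cA^{Z,\psi_0},\qquad\ket l\otimes v\mapsto lv. \tag{4.4.2}
\end{equation}
It identifies the action of $Q$ with $\omega\otimes1$, where $\omega$ is the irreducible
Schr\"odinger representation on $\C^{L'}$. By [G], $\omega$ extends to the Weil
representation of $H\ltimes Q$. Hence
\[
\beta^*h\beta=\omega(h)\otimes h_M\qquad(h\in H)
\]
for a unique representation $h\mapsto h_M$ of $H$ on $M$.

The stabilizer of $I$ in $H$ normalizes $LZ$ and fixes $\psi_0$. So it acts on
$\ket1\in\C^{L'}$ by a character $\nu$, which gives (4.4.1). Since $q$ is large, $U_H$
lies in the derived group of $B_H$, and $\nu$ is trivial on it. The same stabilizer
acts on $\C^{L'}$ by computable monomial matrices. The remaining simple reflection of
$H$ acts, up to a monomial matrix, by a Fourier transform in one coordinate. By the
Bruhat decomposition, $\omega$ is therefore a feasible $H$-module. It follows that $M$ is
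a feasible $H$-module.

In all cases the operators $h_M$ commute with right translations by $G$.

\begin{stm}{Theorem 4.5}
Every group $G$ of 2.1 has a chart, for a suitable $\psi$.
\end{stm}

\begin{proof}
If $G$ is a torus, take $K=\C$. If $G=GL_{m+1}(q)$, then Lemma 4.2 for $X=\cA$ gives a
chart with $K=\C^{B_m}$. In the remaining cases we use the notation of 4.3 and 4.4. By
induction $H$ has a chart, so Proposition 3.6 applies to $H$. Let $\Theta$ be the set
of 3.5 for $H$. By 2.2, $|\Theta|\gg|E|^m$.

For $\theta\in\Theta$ and $v\in e\cA$, put
\[
v_\theta=|B_m|^{-1/2}\sum_{b\in B_m}(\theta\nu)(b)^{-1}\,bw_mv\in\cA_0 .
\]
By (4.3.1), Lemma 4.2 and the Fourier transform of the diagonal torus, the map
$\ket\theta\otimes v\mapsto v_\theta$ is a feasible isometry. The group $B_m$ acts on
$v_\theta$ by $\theta\nu$, and $N_H$ acts trivially. By (4.4.1), $v_\theta$ lies in the
$(B_H,\theta)$-eigenspace of the $H$-module $M$.

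Starting from $\ket{\theta,y}\otimes v$, we copy $\theta$, use the copy to form $v_\theta$,
and apply Proposition 3.6. This gives a feasible isometry
\begin{equation}
\C^{\Theta\times H/B_H}\otimes e\cA\to M,\qquad
\ket{\theta,y}\otimes v\mapsto y_Mv_\theta . \tag{4.5.1}
\end{equation}
Here $|\Theta\times H/B_H|\gg|E|^m|U_H|$. In cases (A) and (B) the right side is $|U|$,
and (4.5.1) is a chart.

In case (C) we compose (4.5.1) with (4.4.2). This adds a register of dimension $|E|^m$,
and the image lies in $\cA^{Z,\psi_0}$. Let $\gamma$ generate $E^\times$, and let
$t_i\in GL(I\oplus Ev_0)$ fix $I$ pointwise and multiply $v_0$ by $\gamma^i$. Then $t_i$
acts on $Z$ by $\gamma^{2i}$ or $\gamma^{(q+1)i}$. For $0\le i<(q-1)/2$ these scalars are
distinct. So Lemma 1.4, applied to $Z$, adds a further register of dimension $\gg q$.
The total dimension is $\gg q|E|^{2m}|U_H|=|U|$, and we obtain a chart.

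All the maps above commute with right translations. The index sets are numbered by means
of all characters of the diagonal torus, the Bruhat normal form on $H/B_H$, and the
coordinates of $L'$. This uses an interval of $O(|U|)$ integers, as required in 3.1.
\end{proof}

\section{Fourier transforms}

For $f\in\cA$, let $f_0$ be the component of $f$ in the sum of the blocks $\End V_\pi$
with $\pi\notin\Pi$. By (2.2.2) and (3.3.1), $\|f_0\|^2=O(1/q)$ when $f=\ket g$. When we
compare a circuit with a Fourier transform, the ancillas start in $\ket0$ and are
required to return to $\ket0$. Their deviation from this state is counted in the error.

\begin{stm}{Theorem 5.1}
Let $G$ be as in 2.1, with $q$ any prime power, and let $0<\ve<1$. There is a random pair
$(\cF,\cC)$, consisting of a Fourier transform $\cF$ of $G$ and a circuit $\cC$ of size
$(\ve^{-1}\log q)^{O(1)}$, with the following properties.

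\textup{(i)} With probability at least $1/2$, we have $\|\cC\ket g-\cF\ket g\|\le\ve$ for
all $g\in G$ simultaneously.

\textup{(ii)} For every unit vector $f\in\cA$, we have
$\EE\|\cC f-\cF f\|^2\le\ve^2+2\|f_0\|^2$.
\end{stm}

The proof occupies 5.2 to 5.5.

\para{5.2.}
Put $\eta=\ve^2/100$, and fix a chart. Consider a torus $T$ and put $d=d_T$. We number the
basis of $\C^d$ by $\mathbb Z/d\mathbb Z$. By (2.2.1) and 3.1, some interval of $d$
integers contains $\kappa d$ elements of $\cK$, where $\kappa=\kappa_T\gg1$. A translation
followed by the projection on $\cK$ gives a feasible partial isometry $\varrho:\C^d\to K$
of rank $\kappa d$.

Choose an integer $\ell=O(\eta^{-6})$ such that $\ell\ge\kappa_T^{-3}\eta^{-6}$ for all $T$.
For $1\le j\le\ell$, choose independently and uniformly an element $g_j\in G$, a phase
$\xi_j\in\{\pm1,\pm i\}$ and, for each $T$, one of the $d^2$ Weyl operators
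\[
W_j:\ket x\mapsto\exp(2\pi ibx/d)\,\ket{x+a}\qquad(a,b\in\mathbb Z/d\mathbb Z).
\]
For $\pi=\pi_{T,\theta}\in\Pi$, define operators $\C^d\to V_\pi$ by
\[
A_j=\xi_j\,\pi(g_j)\,\iota_\pi\,\varrho\,W_j,\qquad
S_\pi=(\kappa\ell)^{-1/2}\sum_{j=1}^{\ell-1}A_j .
\]
Let $Q_\pi$ be the spectral projector of $S_\pi S_\pi^*$ for the interval $[0,\eta^2)$.

The next lemma is proved by the resolvent method of Pastur [P]. Sums of random Pauli
operators are analysed in a similar spirit in [CDB].

\begin{stm}{Lemma 5.3}
The expectation $\EE Q_\pi$ is a scalar operator, and the scalar is at most $3\eta$.
\end{stm}

\begin{proof}
The distribution of $S_\pi$ is invariant under left multiplication by $\pi(G)$. So
$\EE Q_\pi$ is scalar, and it suffices to bound its normalized trace. We write $\tau$ for
the normalized trace on any space.

The Weyl operators and the operators $\pi(g)$ both act irreducibly. Hence, for fixed
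operators $x$ on the appropriate spaces,
\begin{equation}
\EE A_jxA_j^*=\kappa\,\tau(x)\,\mathrm{id},\qquad
\EE A_j^*xA_j=\kappa\,\tau(x)\,\mathrm{id}. \tag{5.3.1}
\end{equation}
Because of the phase $\xi_j$, we also have $\EE A_j=0$ and $\EE A_jxA_j=0$. Put
\[
X_j=(\kappa\ell)^{-1/2}\begin{pmatrix}0&A_j\\A_j^*&0\end{pmatrix},\qquad
X=\sum_{j=1}^\ell X_j,
\]
and let $D=(X-i\eta)^{-1}$ and $D_j=(X-X_j-i\eta)^{-1}$. Both diagonal blocks of $D_j$ have
normalized trace $im_j$. Here $m_j$ is the mean of $\eta/(s^2+\eta^2)$ over the singular
values $s$ of $(\kappa\ell)^{-1/2}\sum_{k\ne j}A_k$. Since $D_j$ is independent of $X_j$,
the formulas above show that the expectation of $X_jD_jX_j$ over $X_j$ is
$i\ell^{-1}m_j\,\mathrm{id}$.

Now use the identity $D=D_j-D_jX_jD_j+D_jX_jD_jX_jD$. We have
$\|X_j\|\le(\kappa\ell)^{-1/2}$ and $\|D\|,\|D_j\|\le\eta^{-1}$. Therefore
\[
\bigl|\EE\,\tau(X_jD)-\ell^{-1}\EE m_j^2\bigr|\le(\kappa\ell)^{-3/2}\eta^{-3}\le\ell^{-1}.
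\]
On the other hand, $\tau(XD)=1+i\eta\tau(D)\le1$, since $\tau(D)$ is a positive multiple of
$i$. The $m_j$ are identically distributed, so summing over $j$ gives $\EE m_\ell^2\le2$.

The number $m_\ell$ is formed from the singular values of $S_\pi$, and
$\eta/(s^2+\eta^2)\ge1/(2\eta)$ for $s<\eta$. Thus $\tau(Q_\pi)\le2\eta m_\ell$, and
$\EE\,\tau(Q_\pi)\le2\sqrt2\,\eta\le3\eta$.
\end{proof}

\para{5.4.}
Choose a polar decomposition $S_\pi=u_\pi(S_\pi^*S_\pi)^{1/2}$ with $u_\pi:\C^d\to V_\pi$
unitary. Let $\cF$ be the Fourier transform formed with the bases $u_\pi\ket j$ for
$\pi\in\Pi$, and with arbitrary labels and bases for the other $\pi$. Under (3.3.1), it
takes $x\in\End V_\pi$ to $\ket\pi\otimes u_\pi^*xu_\pi$ for $\pi\in\Pi$.

Consider the operator
\[
\cS:\bigoplus_{\pi\in\Pi}\ket\pi\otimes\End\C^{d_\pi}\to\cA,\qquad
\ket\pi\otimes x\mapsto S_\pi xS_\pi^* .
\]
In terms of the operator $R$ of Proposition 3.4,
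\begin{equation}
\cS(\ket\pi\otimes x)=(\kappa\ell)^{-1}\sum_{j,k<\ell}\xi_j\bar\xi_k\;
g_j\,R\bigl(\ket\pi\otimes\varrho W_jxW_k^*\varrho^*\bigr)\,g_k^{-1}. \tag{5.4.1}
\end{equation}
The data $\kappa$, $\varrho$, $W_j$ depend on $\pi$ only through $T$. So each term of the sum
is feasible, uniformly in the random choices. By a linear combination of circuits, there
is $\alpha=O(\ell)$ with $\|\cS\|\le\alpha$ such that $\cS^*/\alpha$ is within $O(q^{-1/2})$
of the block of a circuit of size $(\ell\log q)^{O(1)}$.

The operator $\cF$ is a polar part of $\cS^*$ on the blocks in $\Pi$, and $\cS^*$ vanishes
on the other blocks. The singular values of $\cS^*$ on $\End V_\pi$ are the products of two
singular values of $S_\pi$. In particular they are at least $\eta^2$ on the subspace
$(1-Q_\pi)(\End V_\pi)(1-Q_\pi)$.

\para{5.5.}
We use the following result of [GSLW, Corollary 18, Lemmas 22 and 25]. Let $\|a\|\le1$,
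suppose that $a$ is within $\delta$ of the block of a circuit, and let $0<\gamma<1$. There is
an odd real polynomial $p$ of degree $r=O(\gamma^{-1}\log(1/\eta))$ such that $|p|\le1$ on
$[-1,1]$ and $p\ge1-\eta$ on $[\gamma,1]$. With $O(r)$ uses of the circuit and its inverse,
and a polynomial number of further gates, one obtains a block within $4r\sqrt\delta$ of
the operator formed by applying $p$ to the singular values of $a$.

Apply this to $a=\cS^*/\alpha$ with $\gamma=\eta^2/\alpha$, and let $\cC$ be the resulting
circuit. We have $r=O(\eta^{-9})$ and $\delta=O(q^{-1/2})$, so $\cC$ has the required size.
Assume first that $q\ge c_1\eta^{-40}$ for a large constant $c_1$. Then $4r\sqrt\delta\le\eta$.

Write a unit vector as $f=f_0+f_1+f_2$, where $f_2$ is its projection on the sum of the
subspaces $(1-Q_\pi)(\End V_\pi)(1-Q_\pi)$ for $\pi\in\Pi$. By 5.4,
\[
\operatorname{Re}\langle\cF f,\cC f\rangle\ge(1-\eta)\|f_2\|^2-\|f_1\|^2-\eta .
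\]
Hence
\begin{equation}
\|\cC f-\cF f\|^2\le2\|f_0\|^2+4\|f_1\|^2+4\eta. \tag{5.5.1}
\end{equation}
If $f_\pi\in\End V_\pi$ are the components of $f$, then
\[
\|f_1\|^2\le\sum_{\pi\in\Pi}\bigl(\|Q_\pi f_\pi\|^2+\|f_\pi Q_\pi\|^2\bigr).
\]
Lemma 5.3 gives $\EE\|f_1\|^2\le6\eta$, and (ii) follows from (5.5.1).

For $f=\ket g$, we have $f_\pi=(d_\pi/|G|)^{1/2}\pi(g)$ with $\pi(g)$ unitary. So the last
sum equals $2\sum_{\pi\in\Pi}d_\pi\tr(Q_\pi)/|G|$, which does not depend on $g$. By Markov's
inequality it is at most $12\eta$ with probability at least $1/2$. In that event the right
side of (5.5.1) is at most $52\eta+O(1/q)\le\ve^2$ for all $g$. This proves (i).

If $q<c_1\eta^{-40}$, then $|G|=(2/\ve)^{O(1)}$. Any unitary operator in dimension $|G|$ has
an exact circuit of size $|G|^{O(1)}$, so we may implement a Fourier transform directly.
Theorem 5.1 is proved. \qed

\par\medskip\noindent\textbf{Remark 5.6.}
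By (i), the mean square error is at most $s\ve^2$ on every mixed state whose density matrix
is at most $s/|G|$ times the identity. This includes the coset state of a subgroup of order
$s$. Note also that the operator $\cM$ of Proposition 3.4, which measures the label on the
blocks in $\Pi$, is obtained in operator norm and involves no choice of bases.

\section{Simple classical groups}

\para{6.1.}
Let $G$ be as in 2.1 and not a torus. Let $G_1$ be the subgroup generated by the unipotent
elements. For large $q$ it is $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$ or $\Omega_n^{(\pm)}(q)$. Let $Z_G$
be the group of scalars in $G$, let $Z_1$ be any subgroup of $Z_G\cap G_1$, and put
$\bar G=G_1/Z_1$. The simple classical groups are of this form. The quotient $G/G_1$ is
cyclic, and $G=TG_1$ for every $T$. The order of $Z_G\cap G_1$ and the index of $Z_GG_1$ in $G$
are bounded.

Fix an extension to $Z_G$ of each character of $(Z_G\cap G_1)/Z_1$, and let $\mathcal Z$ be
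the set of these extensions. Put $T_1=T\cap G_1$. Consider the characters $\theta_1$ of
$T_1/Z_1$ with trivial stabilizer in $W(T)$, and take the least one in each orbit. Extend each
of them, by a computable rule, to a character $\theta$ of $T$ with
$\theta|_{Z_G}\in\mathcal Z$. Then $\theta$ is in general position.

For a character $\lambda\ne1$ of $G/G_1$ we have
$\lambda\otimes\pi_{T,\theta}=\pi_{T,\lambda\theta}$. Restriction to $T_1$ shows that
$\lambda\theta$ is not $W(T)$-conjugate to $\theta$. By Clifford theory, $\pi_{T,\theta}$
restricts to an irreducible representation of $\bar G$. In the same way, different pairs
$(T,\theta_1)$ give non-isomorphic restrictions. Let $\bar\Pi$ be the set of representations
of $\bar G$ obtained in this way. The count in 2.2 gives
\[
\sum_{\pi\in\bar\Pi}d_\pi^2=|\bar G|\,(1-O(1/q)).
\]

\begin{stm}{Theorem 6.2}
Theorem 5.1 holds for $\bar G$, with $\bar\Pi$ in place of $\Pi$. In particular, it holds for
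all finite simple classical groups of dimension $n$.
\end{stm}

\begin{proof}
As before, we may assume that $q$ is large. The argument of Section 5 uses only the degrees
$d_T$, the estimate (2.2.2), translations by group elements and the feasibility of $R$. So it
suffices to show that
\[
\bar R:\C^{\bar\Pi}\otimes\End K\to\C[\bar G],\qquad
\ket\pi\otimes x\mapsto\iota_\pi x\iota_\pi^*
\]
is feasible. The injection $\bar\Pi\to\Pi$ of 6.1 is computable, and so is its inverse. Define
$\phi:\C[\bar G]\to\cA$ by
\[
\ket{gZ_1}\longmapsto|Z_G|^{-1/2}\sum_{\zeta\in\mathcal Z}\ \sum_{z\in Z_G}\zeta(z)^{-1}\ket{zg}.
\]
This operator is feasible by 1.2, since an element of $G$ has boundedly many factorizations
$zg$ with $z\in Z_G$ and $g\in G_1$, and they can be listed.

Let $\pi\in\bar\Pi$. The element of $\cA$ corresponding to $x\in\End V_\pi$ is the function
$f(g)=(d_\pi/|G|)^{1/2}\tr(\pi(g)^{-1}x)$. The central character of $\pi$ lies in $\mathcal Z$,
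so $(\phi^*f)(gZ_1)=|Z_G|^{1/2}f(g)$ for $g\in G_1$. Hence, on the labels in $\bar\Pi$,
\[
\phi^*R=\bigl(|Z_G||\bar G|/|G|\bigr)^{1/2}\bar R .
\]
The constant is $\gg1$. Therefore $\bar R$ is feasible, and the theorem follows.
\end{proof}

\end{document}
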